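\documentclass[11pt]{amsart}
\allowdisplaybreaks[1]
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{lemma}{section}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\MTB}{\mathcal{M}^{\infty}(G)}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\cp}{(G,H,\widetilde{L})}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The range of cut and project schemes for measures]
{Norm almost periodicity and cut and project schemes for measures:
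The exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz and Richard showed that a cut and project scheme for measures with a
continuous admissible weight function yields a strongly almost periodic
measure. We sharpen this theorem to an equivalence: a measure arises in this
way if and only if its translates along some Meyer set are relatively compact
in norm. In Euclidean space, this happens exactly if each set of norm almost
periods contains a Meyer set. We also determine all measures coming from any
fixed scheme with non-compact internal space. For continuously weighted Dirac
combs, admissibility turns out to be the same as norm almost periodicity,
while some singular continuous norm almost periodic measures come from no
scheme. The main tool is a version of Cohen's factorisation theorem with a
continuous factor, which holds on non-compact groups.
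\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the question which measures can be produced by
the cut and project method. The method goes back to Meyer \cite{Mey} and
supplies the standard models of quasicrystals. One starts from a lattice $\wL$
in the product of a physical space $G$ and an internal space $H$, weights it
by a function $f$ on $H$, and projects the result to $G$.

Following work of Richard on dense Dirac combs \cite{Ric}, Lenz and Richard
\cite{LR} replaced the lattice by an arbitrary $\wL$-invariant measure $\rho$.
Their main theorem \cite[Thm.~3.1]{LR} concerns continuous weights $f$ with a
decay property called admissibility. It states that the projected measure
$\nu_f$ is strongly almost periodic and that its hull is a quotient of the
compact group $(G\times H)/\wL$. Strict ergodicity and pure point spectrum
follow.

\smallskip

Later work has provided converse statements for weighted Dirac combs, that is,
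for $\rho=\delta_{\wL}$. Baake and Moody \cite{BM} introduced norm almost
periodicity and constructed internal spaces out of almost periods. Building on
this, Strungaru \cite{Str} proved that a pure point measure is a weighted comb
with $f\in C_0(H)$ if and only if it is sup almost periodic. He also
characterised the case $f\in C_c(H)$ by almost periodicity together with
support in a Meyer set. Lenz, Richard and Strungaru \cite{LRS} obtained the
corresponding result for Riemann integrable weights. In the direct direction,
strong almost periodicity has been shown for deformed combs \cite{LLRSS} and
for weights in the Wiener algebra \cite{FRSS}. Norm almost periodic measures
with a continuous part were studied by Spindeler and Strungaru \cite{SS}. To
our knowledge, neither the class of all measures $\nu_f$ nor admissibility has
been described in terms of almost periodicity.

\smallskip

We therefore have three aims:
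\begin{itemize}
\item to strengthen the conclusion of \cite[Thm.~3.1]{LR} until it becomes
necessary and sufficient,
\item to express the resulting condition in terms of the measure alone,
\item to decide when it reduces to norm almost periodicity.
\end{itemize}
Let $\alpha_t$ denote translation by $t$. We show that $\nu=\nu_f$ satisfies
$\alpha_l\nu\to\nu$ \emph{in norm} as the internal coordinate $l^\star$ of the
lattice point $(l,l^\star)$ tends to zero. If $H$ is not compact, then every
measure with this property is of the form $\nu_f$, in the very same scheme.
When the scheme is allowed to vary, one obtains precisely the measures whose
translates along some Meyer set are relatively compact in norm. This holds in
every $\sigma$-compact locally compact abelian group, with no assumption on the
support or the Lebesgue type of the measure. Norm almost periodicity alone is
sufficient as soon as the measure has an atom, but it is not sufficient in
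general, even on the line.

The main difficulty lies in the converse. For a Dirac comb, the weight function
can be read off from the point masses. For a general measure there is no such
candidate, and one has to solve a factorisation problem over $H$. The
Cohen--Hewitt theorem \cite{Coh,Hew} solves it with an integrable weight,
whereas a continuous weight is required. We show that on a non-compact group
the singularities of the factor can be moved to infinity. On compact groups
this is impossible, which explains the role of non-compactness in our results.

\smallskip

Section \ref{Background} fixes notation, and Section \ref{Results} states the
results. Section \ref{Internal} translates the problem into one about a
representation of $H$. The factorisation theorem is proved in Section
\ref{Factorisation} and applied in Section \ref{Proof_main}. Section
\ref{Changing} provides two ways of modifying a scheme. They are used in
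Sections \ref{Combs} and \ref{Proof_intrinsic} to prove the remaining theorems.
Two examples in Section \ref{Complementary} show that our conditions cannot be
relaxed.

\section{Almost periodic measures and cut and project schemes}
\label{Background}

\subsection{Measures}
Throughout, $G$ is a $\sigma$-compact locally compact abelian (LCA) group with
Haar measure $m_G$, and measures are complex Radon measures. We write
$\alpha_t\nu=\delta_t\ast\nu$. Fix an open relatively compact neighbourhood $V$
of $0\in G$ and set
\[ \|\nu\|:=\sup_{s\in G}|\nu|(s+V). \]
The measures with $\|\nu\|<\infty$ are called translation bounded. They form a
Banach space $\MTB$, and another choice of $V$ gives an equivalent norm, see
\cite[Sec.~3]{SS}. The norm is translation invariant and vaguely lower
semicontinuous. For each $\varphi\in C_c(G)$ there is a constant $C_\varphi$
with
\begin{equation}\label{Cphi}
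\int_G|\varphi(t+s)|\dd|\nu|(t)\le C_\varphi\|\nu\|
\qquad (s\in G,\ \nu\in\MTB).
\end{equation}

A set $P\subset G$ is relatively dense if $P+K=G$ for some compact $K$. A
measure $\nu\in\MTB$ is \emph{norm almost periodic} if
\[ P_\eps(\nu):=\{t\in G:\|\alpha_t\nu-\nu\|<\eps\} \]
is relatively dense for all $\eps>0$. These sets are symmetric and satisfy
$P_\eps+P_{\eps'}\subset P_{\eps+\eps'}$. By \eqref{Cphi}, a norm almost
periodic measure is \emph{strongly almost periodic}, i.e., $\nu\ast\varphi$ is
Bohr almost periodic for all $\varphi\in C_c(G)$. For strongly almost periodic
$\nu$, the vague closure $\varOmega(\nu)$ of $\{\alpha_t\nu:t\in G\}$ is a
compact abelian group whose addition satisfies
$\alpha_s\nu\dotplus\alpha_t\nu=\alpha_{s+t}\nu$, see \cite[Lemma~4.2]{LR}.

We need two facts on LCA groups. Each has an open subgroup of the form
$\RR^m\times C$ with $C$ compact \cite[Thm.~24.30]{HR}. A continuous surjective
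homomorphism between $\sigma$-compact LCA groups is open \cite[Thm.~5.29]{HR}.

\subsection{Schemes and Meyer sets}
A \emph{cut and project scheme} $S=\cp$, or a \emph{scheme} for short, consists
of a $\sigma$-compact LCA group $H$ and a discrete cocompact subgroup $\wL$ of
$G\times H$ which projects injectively to $G$ and densely to $H$. Thus
$\wL=\{(l,l^\star):l\in L\}$ with a countable subgroup $L$ of $G$. The class of
$(s,k)$ in the compact group $\TT=(G\times H)/\wL$ is denoted by $[s,k]$. The
classes $[t,0]$ are dense in $\TT$, and $t\in G$ acts on $\TT$ by adding
$[t,0]$. For $W\subset H$ put
\[ \oplam(W):=\{l\in L:l^\star\in W\}. \]
This set is uniformly discrete if $W$ is relatively compact, and it is
relatively dense if $W$ has an interior point.

A \emph{Meyer set} is a uniformly discrete, relatively dense set
$\varLambda\subset G$ with $\varLambda-\varLambda\subset\varLambda+F$ for some
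finite $F$. By Meyer's theorem, a relatively dense set is a Meyer set if and
only if it is contained in $\oplam(W)$ for some scheme and some compact $W$,
see \cite{Mey,Str} and \cite[Sec.~2]{LRS}. (The internal space can be taken
$\sigma$-compact, as one may pass to the open subgroup generated by a compact
neighbourhood of $W$.) If $\varLambda\subset\oplam(W)$ is relatively dense and
$W,W'$ are relatively compact, then
\begin{equation}\label{cover}
\oplam(W')\subset\varLambda+F\quad\text{for some finite } F\subset L.
\end{equation}
Indeed, if $\varLambda+K=G$ with $K$ compact, take $F=K\cap\oplam(W'-W)$.

\subsection{The construction of Lenz and Richard}
Let $S$ be a scheme and $\rho$ an $\wL$-invariant measure on $G\times H$. A
continuous $f:H\to\CC$ is \emph{admissible} for $\rho$ if, for all $\eps>0$ and
$\varphi\in C_c(G)$, there is a compact $Q\subset H$ with
\[ \sup_{(s,k)\in G\times H}\int_{G\times H}|\varphi(t+s)|\,
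   (|f|\,1_{H\setminus Q})(h+k)\dd|\rho|(t,h)\le\eps. \]
In this case,
\[ \nu_f(\varphi):=\int_{G\times H}\varphi(t)f(h)\dd\rho(t,h) \]
defines a translation bounded measure on $G$, see \cite[Sec.~3]{LR}. For
$\rho=\delta_{\wL}$ it is the weighted Dirac comb
$\omega_f:=\sum_{l\in L}f(l^\star)\delta_l$.

\section{The range of the construction: Main results}\label{Results}

We attach two sets of measures to a scheme.

\begin{definition}
Let $S=\cp$ be a scheme.\\
{\rm (a)} The {\em range} $\cR(S)$ is the set of all $\nu_f$, where $\rho$ is
an $\wL$-invariant measure and $f$ is continuous and admissible for $\rho$.\\
{\rm (b)} A measure $\nu\in\MTB$ is {\em internally continuous} if, for every
$\eps>0$, there is a neighbourhood $W$ of $0\in H$ with
$\oplam(W)\subset P_\eps(\nu)$. The set of these measures is denoted by
$\cN(S)$.
\end{definition}

Our first theorem deals with a fixed scheme.

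\begin{theorem}\label{main}
Let $S=\cp$ be a scheme.
\begin{itemize}
\item[(a)] One has $\cR(S)\subset\cN(S)$. Every $\nu\in\cN(S)$ is norm almost
periodic, and there is a continuous surjective group homomorphism
$\mu:\TT\to\varOmega(\nu)$ with $\mu([t,0])=\alpha_t\nu$. The map
$k\mapsto\mu([0,k])$ is uniformly continuous from $H$ to $(\MTB,\|\cdot\|)$.
\item[(b)] If $H$ is not compact, then $\cR(S)=\cN(S)$.
\item[(c)] If $H$ is compact and $G$ is not discrete, then $\cR(S)=\cN(S)$
holds if and only if $H$ is finite.
\end{itemize}
\end{theorem}

Part (a) contains \cite[Thm.~3.1]{LR}, whose dynamical assertions are those
inherited from $\TT$ through $\mu$. By part (b), its conclusion cannot be
strengthened any further. The second theorem makes no reference to a particular
scheme.

\begin{theorem}\label{intrinsic}
For $\nu\in\MTB$, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $\nu\in\cR(S)$ for some scheme $S$.
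\item[(ii)] $\nu\in\cN(S)$ for some scheme $S$.
\item[(iii)] There is a Meyer set $\varLambda$ such that
$\{\alpha_x\nu:x\in\varLambda\}$ is relatively compact in norm.
\end{itemize}
If $G=\RR^d$, they are also equivalent to each of the following:
\begin{itemize}
\item[(iv)] For every $\eps>0$, the set $P_\eps(\nu)$ contains a Meyer set.
\item[(v)] $\nu$ is a norm limit of measures $\nu_{f_n}$ with
$f_n\in C_c(H_n)$, where the scheme and the invariant measure may depend on
$n$.
\end{itemize}
\end{theorem}

The third theorem describes cases in which norm almost periodicity is enough.

\begin{theorem}\label{combs}
{\rm (a)} Let $\nu$ be norm almost periodic. If $\nu$ has an atom, then it
satisfies condition {\rm (iii)} of Theorem \ref{intrinsic}. If $\nu$ is
absolutely continuous, then every Meyer set has the property in {\rm (iii)}.\\
{\rm (b)} Let $S$ be a scheme and $f\in C(H)$ be such that $\omega_f$ is a
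translation bounded measure. Then $f$ is admissible for $\delta_{\wL}$ if and
only if $\omega_f$ is norm almost periodic.\\
{\rm (c)} A non-zero pure point measure is norm almost periodic if and only if
it equals $\omega_f$ for some scheme and some continuous $f$ admissible for
$\delta_{\wL}$.
\end{theorem}

\noindent\textbf{Remark.}
(a) In Theorem \ref{combs}(c), a representation with $f\in C_0(H)$ is available
from \cite{Str}. What is added here is admissibility.\\
(b) We show in Section \ref{Complementary} that Theorem \ref{combs}(a) does not
extend to singular continuous measures on $\RR$, and that (iv) and (v) do not
imply (i) in general groups.\\
(c) As in \cite{LR}, both $\rho$ and $f$ may be complex. We do not claim that
they can be chosen positive if $\nu$ is. Also, Theorem \ref{main} does not
determine the range of a fixed scheme with $G$ discrete and $H$ compact.
Theorem \ref{intrinsic} does cover discrete $G$.

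\section{Internally continuous measures}\label{Internal}

In this section, we fix a scheme $S$ and express the construction of $\nu_f$
through a representation of $H$.

As translations are commuting isometries, $\cN(S)$ is a closed, translation
invariant subspace of $\MTB$. For $\omega\in\cN(S)$, the map
$l^\star\mapsto\alpha_l\omega$ is well defined and uniformly continuous on the
dense subgroup $L^\star$. Hence it extends to a uniformly continuous map
$H\to\cN(S)$, $h\mapsto U_h\omega$. By continuity, $U$ is a strongly continuous
representation of $H$ by linear isometries of $\cN(S)$. It commutes with
translations and satisfies
\[ U_{l^\star}=\alpha_l\qquad(l\in L). \]
For $f\in L^1(H)$ we write $U(f)\omega:=\int_Hf(h)\,U_h\omega\dd h$.

\begin{prop}\label{necessity}
Let $f$ be continuous and admissible for $\rho$. Then $\nu_f\in\cN(S)$, and
$U_k\nu_f=\nu_{f(\cdot-k)}$ for all $k\in H$.
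\end{prop}

\begin{proof}
For $g\in C(H)$ put
\[ p(g):=\sup_{(s,k)\in G\times H}\int 1_V(t+s)\,|g(h+k)|\dd|\rho|(t,h). \]
Then $p$ is subadditive and translation invariant, and $\|\nu_g\|\le p(g)$
whenever $p(g)$ is finite. Being invariant under a cocompact subgroup, $\rho$
is translation bounded. Thus, for compact $K\subset H$, there is $C_K$ with
$p(g)\le C_K\|g\|_\infty$ for all $g$ supported in $K$. It follows that
\begin{equation}\label{pcont}
p(g(\cdot-k)-g)\longrightarrow0\quad\text{as }k\to0
\end{equation}
for $g\in C_c(H)$. Apply admissibility with some $\varphi\ge1_V$ and take
$\chi\in C_c(H)$ with $1_Q\le\chi\le1$. This gives $p(f-\chi f)\le\eps$.
Therefore \eqref{pcont} holds for $g=f$, and $k\mapsto\nu_{f(\cdot-k)}$ is norm
continuous. Invariance of $\rho$ gives
$\alpha_l\nu_f=\nu_{f(\cdot-l^\star)}$ for $l\in L$, and both claims follow.
\end{proof}

In the opposite direction, we build invariant measures from their slices, as is
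done in \cite[Thm.~5.1]{LR}.

\begin{prop}\label{slices}
Let $\omega\in\cN(S)$. Then
\[ \rho(g):=\int_H(U_h\omega)(g(\cdot,h))\dd h,\qquad g\in C_c(G\times H), \]
defines an $\wL$-invariant measure. Every $f\in C(H)\cap L^1(H)$ is admissible
for $\rho$, and $\nu_f=U(f)\omega$.
\end{prop}

\begin{proof}
The integrand is continuous with compact support. Let $\varphi\in C_c(G)$,
$s\in G$ and $0\le\psi\in C_c(H)$. If $|g(t,h)|\le|\varphi(t+s)|\psi(h)$, then
$|\rho(g)|\le C_\varphi\|\omega\|\int\psi\dd h$ by \eqref{Cphi}. So $\rho$ is a
measure, and
\begin{equation}\label{slicebound}
\int|\varphi(t+s)|\,\psi(h)\dd|\rho|(t,h)\le C_\varphi\|\omega\|\int_H\psi\dd h.
\end{equation}
It is invariant because
\[ \rho(g(\cdot+l,\cdot+l^\star))
 =\int_H(U_{h+l^\star}\omega)(g(\cdot,h+l^\star))\dd h=\rho(g). \]
Taking directed suprema extends \eqref{slicebound} to all lower semicontinuous
$\psi\ge0$. For $\psi=(|f|1_{H\setminus Q})(\cdot+k)$ with $Q$ compact, the
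right hand side equals $C_\varphi\|\omega\|\int_{H\setminus Q}|f|\dd h$. This
proves admissibility. The identity $\nu_f=U(f)\omega$ holds by definition for
$f\in C_c(H)$. It extends to $C(H)\cap L^1(H)$ by \eqref{slicebound} and
approximation in $L^1(H)$.
\end{proof}

\section{Factorisation with a continuous factor}\label{Factorisation}

In view of Proposition \ref{slices}, we have to write a given vector as
$U(f)\omega$ with $f$ integrable and continuous. This section is devoted to the
following general result.

\begin{theorem}\label{cohen}
Let $H$ be a non-compact, $\sigma$-compact LCA group, and let $U$ be a strongly
continuous representation of $H$ by isometries of a complex Banach space $X$.
Then every $x\in X$ can be written as $x=U(f)y$ with $y\in X$ and
$f\in C(H)\cap L^1(H)$.
\end{theorem}

Without continuity of $f$, this is the Cohen--Hewitt theorem \cite{Coh,Hew}. The
statement is false for every infinite compact $H$, since
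$C(H)\ast L^1(H)\subset C(H)\neq L^1(H)$. Our proof follows Cohen's iteration,
written with exponentials as in \cite{Sin}. The additional ingredient is Lemma
\ref{escape} below, which provides exponentials of bounded measures whose mass
escapes to infinity.

Let $M(H)$ be the convolution algebra of finite measures, with total variation
norm $\|\cdot\|_1$ and unit $\delta=\delta_0$. It is the dual of $C_0(H)$, and
$U(m):=\int U_h\dd m(h)$ defines a contractive unital representation of $M(H)$.
If a bounded net $(m_i)$ converges weak-$\ast$ to $m$, then
\begin{equation}\label{locunif}
m_i\ast g\longrightarrow m\ast g\quad\text{uniformly on compact sets, for every }
g\in C_0(H),
\end{equation}
because $\{g(h-\cdot):h\in K\}$ is compact in $C_0(H)$ for compact $K$.

\begin{lemma}\label{multiples}
Let $H$ be non-compact. There are $p\in\{0,2,3,\dots\}$ and a net $(h_i)$ in $H$
such that $kh_i\to0$ for all $k\in p\ZZ$ and $kh_i\to\infty$ for all
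$k\in\ZZ\setminus p\ZZ$.
\end{lemma}

\begin{proof}
Take a universal net $(x_i)$ tending to infinity. For each $k\in\ZZ$, the net
$(kx_i)$ converges in the one point compactification of $H$. Those $k$ for which
the limit lies in $H$ form a subgroup $p\ZZ$ with $p\ge0$ and $p\ne1$. If $p=0$,
we are done.

Let $p\ge2$. Given a compact set $K$ and a neighbourhood $W$ of $0$, choose $i$
such that $p(x_j-x_i)\in W$ for all $j\ge i$. Then choose $j\ge i$ such that
$k(x_j-x_i)\notin K$ for $0<k<p$, and put $h_{K,W}:=x_j-x_i$. Along this net,
$ph_{K,W}\to0$ and $kh_{K,W}\to\infty$ for $0<k<p$. The claim follows on writing
an arbitrary integer as $mp+k$ with $0\le k<p$.
\end{proof}

\begin{lemma}\label{escape}
Let $H$ be non-compact. There is a norm bounded net $(a^{(i)})$ in $M(H)$ such
that $\|\exp(a^{(i)})\|_1\le1/2$ for all $i$ and $\exp(a^{(i)})\to0$
weak-$\ast$.
\end{lemma}

\begin{proof}
Take $p$ and $(h_i)$ from Lemma \ref{multiples}. The compact group
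$Z:=\{\zeta\in\CC:|\zeta|=1,\ \zeta^p=1\}$ is non-trivial. With its normalised
Haar measure, set
\[ \Phi(z):=\int_Z\exp\big(z(\zeta+\zeta^{-1})\big)\dd\zeta. \]
This function is entire, with $\Phi(0)=1$ and $|\Phi(z)|\le e^{2|z|}$. If it had
no zero, Hadamard's theorem would give $\Phi(z)=e^{cz}$, and thus
$\Phi''(0)=\Phi'(0)^2$. The real function $\zeta+\zeta^{-1}$ would then have
variance zero on $Z$. This is false, as it takes the value $2$ at $\zeta=1$
only.

Fix a zero $z$ of $\Phi$ and expand
$\exp(z(\zeta+\zeta^{-1}))=\sum_{k\in\ZZ}u_k\zeta^k$ on the unit circle. Then
\[ \sum_{k\in\ZZ}|u_k|\le e^{2|z|}\quad\text{and}\quad
   \sum_{k\in p\ZZ}u_k=\Phi(z)=0. \]
For $a^{(i)}:=z(\delta_{h_i}+\delta_{-h_i})-(2|z|+1)\delta$ we obtain
\[ \exp(a^{(i)})=e^{-2|z|-1}\sum_{k\in\ZZ}u_k\,\delta_{kh_i}. \]
This measure has norm at most $1/e$. In the weak-$\ast$ topology,
$\delta_{kh_i}$ tends to $\delta$ for $k\in p\ZZ$ and to $0$ otherwise. As
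$(u_k)$ is absolutely summable, $\exp(a^{(i)})$ tends to
$e^{-2|z|-1}\Phi(z)\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cohen}]
Take the net from Lemma \ref{escape}, with $\|a^{(i)}\|_1\le A$. After passing
to a subnet, we may assume that it is universal. Equip $B:=L^1(H)\cap C_0(H)$
with the norm $\|\cdot\|_B=\|\cdot\|_1+\|\cdot\|_\infty$, so that
$\|m\ast g\|_B\le\|m\|_1\|g\|_B$. For $m\in M(H)$ write
\[ \exp(m)-\delta=m\ast E(m),\qquad E(m):=\sum_{k\ge0}\frac{m^{\ast k}}{(k+1)!},
   \qquad\|E(m)\|_1\le e^{\|m\|_1}. \]
Put $\eta_n:=2^{-n^2}$. Choose successively nonnegative $e_n\in C_c(H)$ of
integral one, supported so close to $0$ that
\begin{equation}\label{approxid}
\|U(\delta-e_n)x\|\le\eta_n\quad\text{and}\quad
\|(\delta-e_n)\ast e_j\|_B\le\eta_n\ \text{ for all }j<n.
\end{equation}
These functions are now fixed. Let $a_1,a_2,\dots$ be members of the net, which
remain arbitrary until Step 3. Define
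\[ v_n:=\exp(a_n\ast(\delta-e_n)),\quad b_n:=v_1\ast\dots\ast v_n,\quad
   c_n:=\exp(a_1+\dots+a_n),\quad g_n:=b_n-c_n, \]
with $b_0=c_0=\delta$. Then $\|c_n\|_1\le2^{-n}$ and
$\|b_n^{-1}\|_1\le e^{2An}$. Moreover,
\begin{equation}\label{vn}
v_n^{\pm1}-\delta=q_n^{\pm}\ast(\delta-e_n)\quad\text{with}\quad
\|q_n^\pm\|_1\le Ae^{2A}.
\end{equation}

\smallskip
\emph{Step 1: The vector $y$.} Put $y_n:=U(b_n^{-1})x$. By \eqref{approxid} and
\eqref{vn},
\[ \|y_n-y_{n-1}\|=\|U(b_{n-1}^{-1})\,U(v_n^{-1}-\delta)x\|\le Ae^{2An}\eta_n. \]
This is summable, so $(y_n)$ converges to some $y\in X$.

\smallskip
\emph{Step 2: The function $f$.} With $d_n:=\sum_{j\le n}a_j\ast e_j$ we have
\[ g_n=c_n\ast(\exp(-d_n)-\delta)=-c_n\ast E(-d_n)\ast\sum_{j\le n}a_j\ast e_j. \]
Hence $g_n\in B$, and \eqref{approxid} gives
$\|g_{n-1}\ast(\delta-e_n)\|_B\le nAe^{An}\eta_n$. From
$b_n=(g_{n-1}+c_{n-1})\ast v_n$ we obtain $g_n-g_{n-1}=r_n+s_n$, where
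\[ r_n:=g_{n-1}\ast(v_n-\delta),\qquad
   s_n:=c_{n-1}\ast(v_n-\exp(a_n))=c_{n-1}\ast m_n(a_n)\ast e_n \]
and
\[ m_n(a):=-a\ast\exp(a)\ast E(-a\ast e_n). \]
By \eqref{vn} and the preceding estimate,
\begin{equation}\label{rn}
\sum_n\|r_n\|_B<\infty.
\end{equation}
For every member $a$ of the net we have $\|m_n(a)\|_1\le Ae^A$, and so
$\|s_n\|_1\le2^{1-n}Ae^A$. Therefore $(g_n)$ converges in $L^1(H)$ to some $f$.
As $\|c_n\|_1\to0$, also $\|b_n-f\|_1\to0$. Passing to the limit in
$x=U(b_n)y_n$ yields $x=U(f)y$.

\smallskip
\emph{Step 3: Continuity.} Let $\varnothing=K_1\subset K_2\subset\dots$ be
compact sets whose interiors cover $H$. For fixed $n$, the net
$(m_n(a^{(i)}))_i$ is bounded and universal, so it has a weak-$\ast$ limit
$m_n^\infty$. Put $w_n:=m_n^\infty\ast e_n\in C_0(H)$. Note that $w_n$ does not
depend on the choice of $a_1,a_2,\dots$. We now make this choice inductively in
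such a way that
\begin{equation}\label{induction}
|s_n|<2^{-n}\ \text{ on }K_n\qquad\text{and}\qquad
|c_n\ast w_{n+1}|<2^{-n-1}\ \text{ on }K_{n+1}.
\end{equation}
Suppose that $a_1,\dots,a_{n-1}$ have been chosen. Then
$|c_{n-1}\ast w_n|<2^{-n}$ on $K_n$; for $n=1$ this is an empty condition. For
the choice $a_n=a^{(i)}$, the two functions in \eqref{induction} are
\[ m_n(a^{(i)})\ast(c_{n-1}\ast e_n)\qquad\text{and}\qquad
   \exp(a^{(i)})\ast(c_{n-1}\ast w_{n+1}). \]
By \eqref{locunif}, they converge uniformly on compact sets to
$c_{n-1}\ast w_n$ and to $0$, respectively. Hence \eqref{induction} holds for
all sufficiently large $i$, and the induction continues.

By \eqref{rn} and \eqref{induction}, the continuous functions
$g_n=\sum_{j\le n}(r_j+s_j)$ converge uniformly on compact sets. Their limit is
a continuous representative of $f$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Proof_main}

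\begin{proof}[Proof of Theorem \ref{main}]
(a) The inclusion is Proposition \ref{necessity}. Let $\nu\in\cN(S)$. As
$\oplam(W)$ is relatively dense for every neighbourhood $W$ of $0$, the measure
$\nu$ is norm almost periodic. Put
\[ \mu([s,k]):=\alpha_sU_{-k}\nu. \]
This is well defined since $U_{l^\star}=\alpha_l$. It is uniformly norm
continuous in $k$ and, by \eqref{Cphi}, jointly vaguely continuous. On the dense
subgroup $\{[t,0]:t\in G\}$ of the compact group $\TT$, the map $\mu$ is a
homomorphism onto the orbit of $\nu$. Thus it is a homomorphism of $\TT$ onto
$\varOmega(\nu)$. For $\nu=\nu_f$, Proposition \ref{necessity} shows that $\mu$
is the map of \cite[Thm.~3.1]{LR}.

\smallskip
(b) Let $\nu\in\cN(S)$. Theorem \ref{cohen} with $X=\cN(S)$ gives
$\omega\in\cN(S)$ and $f\in C(H)\cap L^1(H)$ with $\nu=U(f)\omega$. By
Proposition \ref{slices}, $\nu\in\cR(S)$.

\smallskip
(c) If $H$ is finite, then $\nu=U(f)\nu$ for a multiple $f$ of $1_{\{0\}}$, and
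Proposition \ref{slices} applies.

Let $H$ be infinite. Then there are nonnegative $f_n\in C(H)$ with pairwise
disjoint supports and $\|f_n\|_\infty=1/n$. As $G$ is not discrete, a compact
neighbourhood $K$ of $0\in G$ is uncountable. It therefore contains points
$x_1,x_2,\dots$ which are distinct modulo $L$. Consider
\[ \nu:=\sum_{n\ge1}\alpha_{x_n}\omega_{f_n}. \]
The set $L=\oplam(H)$ is uniformly discrete, and $\sum_{n\ge N}f_n\le1/N$. Hence
the sum over $n\ge N$ has norm at most
$N^{-1}\sup_s\sharp(L\cap(s+V-K))$, which tends to zero. Each summand belongs to
$\cN(S)$ by (a), and so does $\nu$.

Assume that $\nu=\nu_f$ for some $\rho$ and some $f\in C(H)$. Then, for
$l\in L$,
\[ f_n(l^\star)=(\alpha_{-l}\nu)(\{x_n\})
   =\int_{\{x_n\}\times H}f(h+l^\star)\dd\rho(t,h). \]
As $L^\star$ is dense, this gives $1/n\le\|f\|_\infty\,|\rho|(\{x_n\}\times H)$.
Summation over $n$ contradicts $|\rho|(K\times H)<\infty$.
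\end{proof}

\noindent\textbf{Remark.} For non-compact $H$ it follows that $\cR(S)$ is a
Banach space, although its elements come with different $\rho$ and $f$. It also
contains, together with $\nu$, the total variation $|\nu|$ and the three
Lebesgue components of $\nu$. Indeed, passing to these measures does not
increase $\|\alpha_t\nu-\nu\|$.

\section{Changing the scheme}\label{Changing}

We need to refine the topology of an internal space, and to enlarge the group
$L$. Both operations are variants of known ones. The first is used with the Bohr
compactification in \cite{LLRSS,LRS}. The second appears in \cite{Str} within
the Baake--Moody construction.

\begin{lemma}\label{refine}
Let $\varLambda$ be a Meyer set, $Y$ a Hausdorff abelian topological group and
$\theta:G\to Y$ a homomorphism, not necessarily continuous, such that
$\theta(\varLambda)$ is relatively compact. Then there are a scheme $\cp$, a
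compact $W\subset H$ with $\varLambda\subset\oplam(W)$, and a continuous
homomorphism $\pi:H\to Y$ with $\pi(l^\star)=\theta(l)$ for all $l\in L$.
\end{lemma}

\begin{proof}
By Meyer's theorem, there is a scheme $(G,H_0,\wL_0)$, with
$\wL_0=\{(l,l^\circ):l\in L\}$, such that $\varLambda\subset L$ and
$\{x^\circ:x\in\varLambda\}$ is relatively compact. Put
$l^\star:=(l^\circ,\theta(l))$, let $H$ be the closure of $L^\star$ in
$H_0\times Y$, and let $q:H\to H_0$ and $\pi:H\to Y$ be the projections.

Let $W'\subset H_0$ be open and relatively compact, and take $F$ as in
\eqref{cover}. Then $q^{-1}(W')$ lies in the closure of
$\{l^\star:l^\circ\in W'\}$, and hence in the compact set
$\overline{W'}\times(\overline{\theta(\varLambda)}+\theta(F))$. So preimages of
compact sets under $q$ are compact. It follows that $H$ is locally compact and
$\sigma$-compact, and that $\varLambda^\star$ is relatively compact. The group
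$\wL=\{(l,l^\star):l\in L\}$ is discrete, as it maps continuously and
injectively onto $\wL_0$. If $G\times H_0=\wL_0+K\times K'$ with $K,K'$ compact,
then $G\times H=\wL+K\times q^{-1}(K')$. Thus $\wL$ is cocompact.
\end{proof}

\begin{prop}\label{bochner}
Conditions {\rm (ii)} and {\rm (iii)} of Theorem \ref{intrinsic} are equivalent.
\end{prop}

\begin{proof}
Let $\nu\in\cN(S)$ and let $W$ be a compact neighbourhood of $0\in H$. The
translates of $\nu$ along the Meyer set $\oplam(W)$ lie in the norm compact set
$\{U_h\nu:h\in W\}$.

Conversely, assume (iii). Following the idea of \cite{BM}, let $Y$ be the
Hausdorff completion of $G$ in the invariant pseudometric
$\|\alpha_s\nu-\alpha_t\nu\|$, with canonical homomorphism $\theta:G\to Y$. Then
$\theta(\varLambda)$ is totally bounded, so Lemma \ref{refine} applies. In the
resulting scheme $S$, the distance from $\pi(l^\star)$ to $0$ is
$\|\alpha_l\nu-\nu\|$. As $\pi$ is continuous, $\nu\in\cN(S)$.
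\end{proof}

\begin{lemma}\label{enlarge}
Let $S=\cp$ be a scheme and $L'\supset L$ a countable subgroup of $G$. Then
there is a scheme $S'=(G,H',\wL')$ whose lattice projects onto $L'$, such that
$H$ is an open subgroup of $H'$ with $H'/H\simeq L'/L$, and $\cN(S')=\cN(S)$.
\end{lemma}

\begin{proof}
Give $L'$ the discrete topology, and let $H'$ be the quotient of $H\times L'$ by
the discrete subgroup $\{(l^\star,-l):l\in L\}$. Then $H$ embeds as an open
subgroup with quotient $L'/L$. For $x\in L'$, let $x^\star$ be the class of
$(0,x)$, and put $\wL':=\{(x,x^\star):x\in L'\}$. This extends the star map of
$S$, and
\[ \wL'\cap(G\times H)=\wL,\qquad\wL'+(G\times H)=G\times H'. \]
These identities show that $\wL'$ is discrete and cocompact and projects densely
to $H'$. They also show that $\oplam(W)$ is the same in both schemes for
$W\subset H$. Hence $\cN(S')=\cN(S)$.
\end{proof}

\section{Admissibility and the proof of Theorem \ref{combs}}\label{Combs}

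In this section, we abbreviate $P_\eps:=P_\eps(\nu)$. The covering argument in
the first paragraph of the proof is taken from \cite{BM,Str}.

\begin{proof}[Proof of Theorem \ref{combs}]
(a) Suppose that $|\nu(\{x_0\})|=2a>0$. For $t\in P_a$ we have
$|\nu(\{x_0-t\})|>a$. So $P_a$ meets each compact set in a finite set. For
$\eps\le a/4$, choose a compact $K$ with $P_\eps+K=G$. Then
\[ P_{a/2}\subset P_\eps+F_\eps\quad\text{with the finite set }
   F_\eps:=K\cap P_a. \]
Put $\varLambda:=P_{a/4}$. Since $\varLambda-\varLambda\subset P_{a/2}$, the set
$\varLambda$ is uniformly discrete, and the case $\eps=a/4$ shows that it is a
Meyer set. For general $\eps$, each $\alpha_x\nu$ with $x\in\varLambda$ is
within $\eps$ of the finite set $\{\alpha_y\nu:y\in F_\eps\}$. This gives (iii).

Now let $\nu$ be absolutely continuous. Given $\eps>0$, take again a compact $K$
with $P_\eps+K=G$. Writing $s\in G$ as a sum of elements of $P_\eps$ and $K$, we
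find
\[ |\alpha_t\nu-\nu|(s+V)\le|\alpha_t\nu-\nu|(K+V)+2\eps. \]
The first term on the right tends to zero as $t\to0$, because $\nu$ has a
locally integrable density. Thus $t\mapsto\alpha_t\nu$ is norm continuous. The
orbit of $\nu$ is within $\eps$ of the compact set $\{\alpha_k\nu:k\in K\}$. As
$\eps$ is arbitrary, the whole orbit is relatively compact.

\smallskip
(b) One implication is contained in Theorem \ref{main}(a). Assume that
$\nu=\omega_f$ is norm almost periodic and $f\ne0$. We first show that good
almost periods are lattice points with bounded internal coordinate.

Choose $a>0$ and a nonempty, open, relatively compact $W\subset H$ with $|f|>2a$
on $W$. Take a compact $K$ with $G=\oplam(W)-K$. The set
$F:=\{y\in K:|\nu(\{y\})|>a\}$ is a finite subset of $L$. Let $t\in P_a$, and
write $t=x-y$ with $x\in\oplam(W)$ and $y\in K$. Then
$|\nu(\{y\})|>|\nu(\{x\})|-a>a$, so $y\in F$. Hence
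\[ P_a\subset\oplam(W-F^\star). \]

Let $0<\eps\le a$. Choose a compact $K'$ with $P_\eps+K'=G$, a finite
$D\subset L$ with $|\nu|((K'+V)\setminus D)<\eps$, and a compact
$Q\supset D^\star+W-F^\star$. For $s=t+y$ with $t\in P_\eps$ and $y\in K'$, we
have $D+t\subset\oplam(Q)$. Therefore
\[ |\nu|\big((s+V)\setminus\oplam(Q)\big)
 \le|\alpha_t\nu|\big((s+V)\setminus(D+t)\big)+\eps
 =|\nu|\big((y+V)\setminus D\big)+\eps<2\eps. \]
This means that
\begin{equation}\label{tail}
\sum_{l\in L}1_V(l+s)\,(|f|1_{H\setminus Q})(l^\star+k)\le2\eps
\quad\text{for all }s\in G
\end{equation}
holds for $k=0$. Shifting the summation index, we obtain \eqref{tail} for all
$k\in L^\star$. The sum is lower semicontinuous in $k$, so \eqref{tail} holds
for all $k\in H$. Finally, for $\varphi\in C_c(G)$, the function $|\varphi|$ is
dominated by a finite sum of translates of $1_V$. Thus $f$ is admissible.

\smallskip
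(c) Only one implication remains. Let $\nu\neq0$ be pure point and norm almost
periodic. By (a) and Proposition \ref{bochner}, $\nu\in\cN(S)$ for some scheme
$S$. By Lemma \ref{enlarge}, we may assume that $L$ contains the countably many
atoms of $\nu$. As
\[ |\nu(\{l\})-\nu(\{l'\})|\le\|\alpha_{l-l'}\nu-\nu\|\qquad(l,l'\in L), \]
the function $l^\star\mapsto\nu(\{l\})$ is well defined and uniformly
continuous. Its continuous extension $f$ to $H$ satisfies $\nu=\omega_f$, and
$f$ is admissible by (b).
\end{proof}

\section{Proof of Theorem \ref{intrinsic}}\label{Proof_intrinsic}

Two lemmas prepare the Euclidean part of the theorem. In both, $\nu$ is norm
almost periodic, $\theta:G\to\varOmega(\nu)$ is the homomorphism
$\theta(t)=\alpha_t\nu$, and
\[ N(\omega):=\|\omega-\nu\|,\qquad\omega\in\varOmega(\nu). \]
The function $N$ is lower semicontinuous. We have
$\omega\dotplus\theta(t)=\alpha_t\omega$, and thus
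$\|(\omega\dotplus\theta(t))-\theta(t)\|=N(\omega)$. By lower semicontinuity of
the norm, $\|(\omega\dotplus\omega')-\omega'\|\le N(\omega)$ for all
$\omega'\in\varOmega(\nu)$. It follows that $N$ is subadditive on the group
$\varOmega(\nu)$ and invariant under inversion.

\begin{lemma}\label{epsscheme}
Suppose that $P_{\eps/2}(\nu)$ contains a Meyer set. Then there are a scheme
$\cp$ and a continuous homomorphism $\pi:H\to\varOmega(\nu)$ such that
$\pi(l^\star)=\theta(l)$ for $l\in L$, such that
$\pi(H)\dotplus\theta(G)=\varOmega(\nu)$, and such that $N\circ\pi\le\eps$ on a
neighbourhood of $0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{refine} to this Meyer set $\varLambda$ and
$Y=\varOmega(\nu)$. The homomorphism $(t,h)\mapsto\pi(-h)\dotplus\theta(t)$
factors through $\TT$. So its range is compact and dense, and hence equals
$\varOmega(\nu)$. By lower semicontinuity, $N\circ\pi\le\eps/2$ on the closure
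$D$ of $\varLambda^\star$. By \eqref{cover} and denseness of $L^\star$, finitely
many translates of the closed set $D$ cover a nonempty open set. Thus $D$ has an
interior point, and $D-D$ is the required neighbourhood.
\end{proof}

\begin{lemma}\label{gap}
Let $G=\RR^d$ and put $n(v):=\limsup_{s\to0}N(\theta(sv))$ for $v\in\RR^d$.
There are $\eps_0>0$ and a linear subspace $E\subset\RR^d$ such that $E$
contains all $v$ with $n(v)\le\eps_0$, and $N(\theta(t))\to0$ as $t\to0$ within
$E$.
\end{lemma}

\begin{proof}
The subspaces $E_\eps:=\operatorname{span}\{v:n(v)\le\eps\}$ decrease as
$\eps\searrow0$. So they all equal one subspace $E$ for $0<\eps\le\eps_0$. For
each such $\eps$, the space $E$ has a basis of vectors $v$ with $n(v)\le\eps$.
Subadditivity gives $\limsup_{E\ni t\to0}N(\theta(t))\le d\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intrinsic}]
Theorem \ref{main}(a) gives (i)$\Longrightarrow$(ii), and Proposition
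\ref{bochner} gives (ii)$\Longleftrightarrow$(iii).

\smallskip
(ii)$\Longrightarrow$(i): Let $0\neq\nu\in\cN(S)$. If $G$ is discrete, then
$\nu$ is pure point and Theorem \ref{combs}(c) applies. Otherwise $G$ is
uncountable, and there is a countable subgroup $L'\supset L$ with $L'/L$
infinite. The scheme $S'$ from Lemma \ref{enlarge} has a non-compact internal
space. By Theorem \ref{main}(b), $\nu\in\cN(S')=\cR(S')$.

\smallskip
The next two implications hold for arbitrary $G$.

(ii)$\Longrightarrow$(v): By strong continuity, there are $f_n\in C_c(H)$ with
$U(f_n)\nu\to\nu$ in norm. Now apply Proposition \ref{slices} with $\omega=\nu$.

(v)$\Longrightarrow$(iv): If $\|\nu-\nu_{f_n}\|<\eps/3$, then $P_\eps(\nu)$
contains $P_{\eps/3}(\nu_{f_n})$. This set contains a Meyer set by Theorem
\ref{main}(a).

\smallskip
(iv)$\Longrightarrow$(ii) for $G=\RR^d$: By (iv), $\nu$ is norm almost periodic.
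Take $\eps_0$ and $E$ from Lemma \ref{gap}. Apply Lemma \ref{epsscheme} with
$\eps_0/2$ to obtain $S=\cp$ and $\pi$. We show that $\nu\in\cN(S)$.

Let $0<\eps\le\eps_0/2$, and apply Lemma \ref{epsscheme} with $\eps$ to obtain
$H'$ and $\pi'$. Consider the $\sigma$-compact LCA group
\[ \varSigma:=\{(h,h',t)\in H\times H'\times\RR^d:
   \pi(h)=\pi'(h')\dotplus\theta(t)\}. \]
Since $\pi'(H')\dotplus\theta(G)=\varOmega(\nu)$, the projection
$\varSigma\to H$ is onto, and hence open. Let $\tau:\varSigma\to\RR^d$ be the
third projection. Near $0\in\varSigma$ we have
\[ N(\theta(t))\le N(\pi(h))+N(\pi'(h'))\le\eps_0. \]
Take an open subgroup $\RR^m\times C$ of $\varSigma$ with $C$ compact. Then
$\tau$ vanishes on $C$ and is linear on $\RR^m$. The last estimate gives
$n(\tau(w))\le\eps_0$ for all $w\in\RR^m$. Thus $\tau(\RR^m\times C)\subset E$,
and so $N(\theta(t))\to0$ as $(h,h',t)\to0$ in $\varSigma$. Consequently,
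\[ N(\pi(h))\le N(\pi'(h'))+N(\theta(t))<2\eps \]
on a neighbourhood of $0\in\varSigma$. Its projection $W$ is a neighbourhood of
$0\in H$, and $\oplam(W)\subset P_{2\eps}(\nu)$. As $S$ does not depend on
$\eps$, this proves $\nu\in\cN(S)$.
\end{proof}

\section{Two complementary examples}\label{Complementary}

Both examples rest on an obstruction in terms of Fourier--Bohr coefficients. For
a strongly almost periodic measure $\omega$ and $\gamma\in\widehat G$, the limit
\[ c_\omega(\gamma):=\lim_{n\to\infty}\frac1{m_G(B_n)}
   \int_{B_n}\overline{\gamma}\dd\omega \]
exists along van Hove sequences $(B_n)$, see \cite{GdeL}. It satisfies
$c_{\alpha_t\omega}(\gamma)=\overline{\gamma(t)}\,c_\omega(\gamma)$ and, by
\cite[Prop.~9.1]{LR}, $|c_\omega(\gamma)|\le\|\omega\|/m_G(V)$.

\begin{lemma}\label{obstruction}
Let $S=\cp$ be a scheme.\\
{\rm (a)} Let $\nu\in\cN(S)$ and $c>0$. For each $\gamma$ with
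$|c_\nu(\gamma)|\ge c$ there is a unique $\gamma^\sharp\in\widehat H$ with
$\gamma^\sharp(l^\star)=\gamma(l)$ for all $l\in L$. These $\gamma^\sharp$ form
a relatively compact subset of $\widehat H$.\\
{\rm (b)} Let $I\subset\NN$ be infinite and $\chi\in\widehat H$. Suppose that
$\{\chi^n\kappa_n:n\in I\}$ is relatively compact, where each
$\kappa_n\in\widehat H$ has an open kernel. Then $\chi$ has an open kernel.
\end{lemma}

\begin{proof}
(a) For $l\in L$ we have
\[ c\,|\gamma(l)-1|\le|c_{\alpha_l\nu-\nu}(\gamma)|\le\|\alpha_l\nu-\nu\|/m_G(V). \]
So the maps $l^\star\mapsto\gamma(l)$ are well defined and extend to an
equicontinuous family of characters of $H$. The Arzel\`a--Ascoli theorem gives
the claim.

(b) Let $\RR^m\times C$ be an open subgroup of $H$ with $C$ compact. A character
has an open kernel if and only if it is trivial on $\RR^m$ and of finite order
on $C$. The restrictions of $\chi^n$, $n\in I$, to $\RR^m$ have bounded
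frequencies, so $\chi$ is trivial on $\RR^m$. As $\widehat C$ is discrete, two
of the characters $\chi^n\kappa_n$ agree on $C$. Hence $\chi$ has finite order
on $C$.
\end{proof}

A strongly almost periodic sum of two periodic Dirac combs need not be norm
almost periodic \cite{Str}. For Riesz products the sum can be norm almost
periodic and still lie outside every range.

\begin{theorem}\label{riesz}
There is a positive, singular continuous, norm almost periodic measure on $\RR$
which does not belong to $\cR(S)$ for any scheme $S$.
\end{theorem}

\begin{proof}
Take $V=(-1/4,1/4)$. Put $\lambda_k:=2^{k^2}$ for odd $k\geq 1$ and
$\lambda_k:=\sqrt2\cdot2^{k^2}$ for even $k\geq 2$, so that
$\lambda_{k+1}\ge4^k\lambda_k$. Let $\nu:=\nu_1+\nu_2$ with the Riesz products
\[ \nu_1:=\prod_{k\text{ odd}}(1+\cos2\pi\lambda_kx)\dd x,\qquad
   \nu_2:=\prod_{k\text{ even}}(1+\cos2\pi\lambda_kx)\dd x, \]
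understood as vague limits. They have periods $1$ and $1/\sqrt2$, respectively,
and are positive and singular continuous \cite[Ch.~V, \S7]{Zyg}. For
$\gamma_k(x):=e^{2\pi i\lambda_kx}$ we have $c_\nu(\gamma_k)=1/2$.

By lacunarity, any finite product of translates of distinct factors of $\nu_1$,
or of $\nu_2$, is nonnegative with mean one. We translate the partial products
one factor at a time, integrate over a period and pass to the vague limit. This
gives
\[ \|\alpha_t\nu-\nu\|\le2\pi\sum_{k\ge1}\dist(\lambda_kt,\ZZ). \]
Let $\eps>0$ and choose $n\geq 1$ with $3\cdot4^{-n}<\eps$. The set of $t_n\in\RR$
with $\sum_{k\le n}\dist(\lambda_kt_n,\ZZ)<\eps$ is relatively dense, as this
sum is Bohr almost periodic and vanishes at $0$. Given such a $t_n$, let $t_k$
for $k>n$ be a point of $\lambda_k^{-1}\ZZ$ nearest to $t_{k-1}$. The limit
$t:=\lim t_k$ exists and satisfies $|t-t_k|\le1/\lambda_{k+1}$ for $k\ge n$.
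Hence $|t-t_n|\le1$ and
\[ \sum_{k\ge1}\dist(\lambda_kt,\ZZ)
 <\eps+\sum_{k\le n}\frac{\lambda_k}{\lambda_{n+1}}
      +\sum_{k>n}\frac{\lambda_k}{\lambda_{k+1}}<2\eps. \]
So $\nu$ is norm almost periodic.

Assume that $\nu\in\cN(S)$. For odd $k$ the character $\gamma_k$ is a power of
$\gamma_1$, and for even $k$ it is a power of $\gamma_2$. By Lemma
\ref{obstruction}, both $\gamma_1^\sharp$ and $\gamma_2^\sharp$ have open
kernels. Let $W$ be the intersection of these kernels. Then the relatively dense
set $\oplam(W)$ is contained in
$\lambda_1^{-1}\ZZ\cap\lambda_2^{-1}\ZZ=\{0\}$, which is absurd.
\end{proof}

Lemma \ref{gap} uses the finite dimension of $\RR^d$. The last example shows
that some such assumption is needed.

\begin{theorem}
On $G=\ZZ\times(\RR/\ZZ)^\NN$ there is a measure which satisfies {\rm (iv)} and
{\rm (v)} of Theorem \ref{intrinsic}, but not {\rm (i)}.
\end{theorem}

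\begin{proof}
Take $V=\{0\}\times(\RR/\ZZ)^\NN$, with $m_G(V)=1$. For $j\ge0$, put
\[ z_j:=(1;\sqrt2,2\sqrt2,\dots,j\sqrt2,0,0,\dots)\in G. \]
Let $\sigma_j$ be the product probability measure on $V$ with factor $\delta_0$
in the first $j$ coordinates and factor $(1+\cos2\pi x)\dd x$ in all others.
Define
\[ \nu_j:=\sum_{n\in\ZZ}\alpha_{nz_j}\sigma_j,\qquad
   \nu:=\sum_{j\ge0}2^{-j}\nu_j. \]
The second series converges in norm, as $\|\nu_j\|=1$.

For $j\le J$ we have $\alpha_{nz_J}\nu_j=\alpha_{n(z_J-z_j)}\nu_j$. The points
$n(z_J-z_j)$ lie in the finite dimensional torus given by the coordinates
$j+1,\dots,J$, and translation of $\nu_j$ along this torus is norm continuous.
So the $J$-th partial sum of $\nu$ satisfies (iii) with the lattice $\ZZ z_J$,
and hence it satisfies (v). Therefore $\nu$ satisfies (v) and (iv).

Consider the characters $\chi(n;x):=e^{2\pi i\sqrt2n}$,
$\psi_j(n;x):=e^{2\pi ix_j}$ and $\kappa_j:=\psi_j\chi^{-j}$ for $j\ge1$. The
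coefficient $c_{\nu_j}(\gamma)$ equals $\int\overline\gamma\dd\sigma_j\ge0$ if
$\gamma(z_j)=1$, and it vanishes otherwise. Thus
\[ c_\nu(\psi_j)\ge c_{\nu_0}(\psi_j)=\tfrac12,\qquad
   c_\nu(\kappa_j^n)\ge2^{-j}c_{\nu_j}(\kappa_j^n)=2^{-j}\quad(n\in\NN). \]
Assume that $\nu\in\cN(S)$. By Lemma \ref{obstruction}, each $\kappa_j^\sharp$
has an open kernel. Put $\chi^\sharp:=\psi_1^\sharp(\kappa_1^\sharp)^{-1}$. The
characters $\psi_j^\sharp=(\chi^\sharp)^j\kappa_j^\sharp$ form a relatively
compact set, so the kernel $W$ of $\chi^\sharp$ is open as well. But then the
relatively dense set $\oplam(W)$ lies in the compact set $\ker\chi=V$, a
contradiction.
\end{proof}

\end{document}
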